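\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\QA}{\mathsf{QATTN}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Nor}{\mathcal{N}}

\title{Attenuate by Quantile: The Asymptotically Optimal Ratio for\\
Online Stochastic $b$-Matching with Timeouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Online Stochastic Matching with Timeouts, buyers arrive from a known distribution and are shown
items one at a time, until they buy one or run out of patience. We study the version in which every
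item has at least $b$ units in stock. The natural linear program supports a competitive ratio of
$1-e^{-b}b^b/b!\approx 1-0.399/\sqrt b$ and nothing more. To our knowledge, the constant $0.399$ has
not been improved against the true offline optimum, even for unweighted matching without probing.

We determine the optimal constant. Under Poisson arrivals, with arbitrary edge weights, probabilities
and timeouts, the best competitive ratio against the adaptive offline optimum is
\[
1-\frac{\sigma_*+o(1)}{\sqrt{2\pi b}}\;\approx\;1-\frac{0.189}{\sqrt b},
\]
where $\sigma_*\approx0.4738$ is the positive root of $1-2\sigma=e^{-2-2\sigma}$. Our algorithm also
strictly beats $1-e^{-b}b^b/b!$ for every $b\ge2$. The matching hardness result needs only unit weights
and integral arrival rates. For ordinary $b$-matching, we place the optimal constant between $0.157$
and $0.190$.

The algorithm rests on a benchmark with random capacities. We show that the adaptive offline optimum
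is at most the expected value of a linear program whose capacities are independent Gamma variables.
An attenuation framework then gives the large capacities to the items that are selling slowly.
\end{abstract}

\section{Introduction}

A retailer stocks a set $U$ of items, with $b_u$ units of item $u$. Its customers belong to a finite
set $V$ of profiles, or \emph{types}, whose arrival rates are known. The retailer shows items to each
customer one after another. The customer leaves after buying one item, or after seeing too many. By
chance, some items sell faster than planned and others more slowly, and the retailer can respond by
steering later customers toward the slow ones. A retailer who knew the list of customers in advance
could steer from the start. We ask how much this knowledge is worth.

The model is that of Bansal, Gupta, Li, Mestre, Nagarajan and Rudra~\cite{BGLMNR}, with capacities. We
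call it \emph{Online Stochastic $b$-Matching with Timeouts}. We are given a bipartite graph $(U,V,E)$.
Each edge $e=(u,v)$ has a weight $w_e\ge0$ and a probability $p_e$. Each $u\in U$ has an integer capacity
$b_u\ge 1$, and each $v\in V$ has a timeout $t_v$ and a rate $r_v$. Buyers of type $v$ arrive during
$[0,1]$ as a Poisson process of rate $r_v$, independently across types. When such a buyer arrives, we may
\emph{probe} up to $t_v$ distinct edges of $v$, one at a time, among those whose item is in stock. A
probe of $e$ succeeds with probability $p_e$, independently of everything else. A success earns $w_e$,
uses one unit of $u$, and ends the visit.

Brubach, Sankararaman, Srinivasan and Xu~\cite{BSSX} developed attenuation frameworks for the case
$b_u=1$ and asked for an analogue for $b$-matching. We give such a framework, and we prove that its
loss is the smallest possible, including the leading constant, as the capacities grow.

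\xhdr{Related Work.}
For unit capacities, the ratio $0.12$ of~\cite{BGLMNR} was raised to $0.24$ by Adamczyk \emph{et
al.}~\cite{AGM} and to $0.46$ in~\cite{BSSX}. Brubach, Grammel, Ma and Srinivasan~\cite{BGMS} and
Borodin, MacRury and Rakheja~\cite{BMR} reached $1-1/e$, using a linear program (LP) with one variable
for each probing list.

For capacities at least $b$, the ratio
\[
\gamma_b:=1-\frac{e^{-b}b^b}{b!}=1-\frac{1+o(1)}{\sqrt{2\pi b}}
\]
appears in the work of Yan~\cite{Yan} on sequential pricing, of Alaei, Hajiaghayi and
Liaghat~\cite{AHL} on $b$-matching, and of Devanur, Sivan and Azar~\cite{DSA} on Adwords. It is optimal
against an LP that replaces arrivals by their expectations. A different line of work fixes the instance
and scales up its rates and capacities~\cite{BW,VB}. The regret is then bounded by a constant, but this
constant depends on the instance, so it does not bound the worst-case ratio at a given $b$.

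For unit capacities without probing, Feldman \emph{et al.}~\cite{FMMM} first passed $\gamma_1=1-1/e$.
Two recent papers on that problem are the closest to ours. D\"utting, Feldman and Molina~\cite{DFM}
proved that the optimal unweighted ratio is $1-e^{1-e}$, matching the hardness result of Chierichetti
\emph{et al.}~\cite{CGPV}. They showed that the expected maximum-weight matching equals the expected
value of an LP with independent exponential capacities. Feldman and Molina~\cite{FM} used this identity
to place the edge-weighted ratio between roughly $0.7004$ and $0.7013$. We take the idea of random
capacities from~\cite{DFM}. From~\cite{FM} we take the idea of re-solving an LP with prescribed
depletion rates while discarding stock so that the items evolve independently. Discarding stock to
meet a prescribed schedule is the vertex-attenuation of~\cite{BSSX}.

\subsection{Preliminaries}

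The offline optimum sees all arrivals in advance, but not the outcomes of probes. It probes adaptively,
in any order, and may switch back and forth between buyers. We write $\OPT$ for its expected reward and
$\ALG$ for that of an online algorithm. Let $\CR(b)$ be the best ratio $\ALG/\OPT$ that can be
guaranteed on all instances with $\min_u b_u\ge b$. The model with exactly $n$ i.i.d.\ rounds is treated
in Appendix~\ref{app:rounds}. All constants hidden in $O(\cdot)$ are absolute.

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and put
$I(\alpha)=\varphi(\Phi^{-1}(\alpha))$, with $I(0)=I(1)=0$. A $\mathrm{Gamma}(k)$ variable is a sum of
$k$ independent exponentials of mean one. It is zero if $k=0$. Define $\sigma:[0,\infty)\to[0,1/2)$ by
\begin{equation}\label{eq:sigma}
t=-\sigma(t)-\tfrac12\ln\bigl(1-2\sigma(t)\bigr),\qquad\text{so that}\qquad
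\sigma(0)=0,\quad \sigma'=\frac1{2\sigma}-1 .
\end{equation}
Our constants are $\sigma_*=\sigma(1)=0.47376\ldots$ and $c_*=\sigma_*/\sqrt{2\pi}=0.18900\ldots$

For an integrable random variable $X$, let $q_X$ be the non-increasing function on $(0,1)$ that maps a
uniform variable to a copy of $X$, and let
\[
H_X(\alpha)=\int_0^\alpha q_X(s)\,ds .
\]
This is the contribution of the top $\alpha$ fraction of outcomes to $\E[X]$. The function $H_X$ is
concave, and it is non-decreasing if $X\ge0$. For the normal law $\Nor(b,b)$ it equals
\[
G(\alpha):=b\alpha+\sqrt b\,I(\alpha).
\]
The Wasserstein distance is $W_1(X,X')=\int_0^1|q_X-q_{X'}|$, so $|H_X-H_{X'}|\le W_1(X,X')$
everywhere. We use the mean central limit theorem in the following form~\cite{Gold}: if
$X_1,\dots,X_j$ are i.i.d.\ with mean zero and variance $s^2>0$, then
$W_1(\sum_iX_i,\Nor(0,js^2))\le\E|X_1|^3/s^2$. Writing a $\Poi(\beta)$ variable as a sum of
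$\lceil\beta\rceil$ i.i.d.\ pieces, we get for all $b,\beta\ge1$
\begin{equation}\label{eq:clt}
W_1\bigl(\mathrm{Gamma}(b),\Nor(b,b)\bigr)=O(1),\qquad
W_1\bigl(\Poi(\beta),\Nor(\beta,\beta)\bigr)=O(1).
\end{equation}

\xhdr{Benchmark Linear Program.}
A \emph{list} for type $v$ is a sequence of at most $t_v$ distinct edges of $v$, each marked as real or
pretend. We process a list in order and stop at the first success. For a pretend edge $e$ we only toss
a private coin of bias $p_e$, and nothing is sold. Each list has a vector of sale probabilities indexed
by $U$. Let $P_v$ be the convex hull of these vectors. Every point of $P_v$ is realized by a random
list, and its coordinates sum to at most one. Marking an edge as pretend zeroes one coordinate and
preserves the others, so $P_v$ is downward closed. For $z\in\R_{\ge0}^U$, let $\LP(z)$ denote the
following program and its value.
\begin{alignat*}{2}
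\text{maximize}\quad&\sum_{v\in V}r_v\sum_{u\in U}w_{uv}x_{uv}\\
\text{subject to}\quad&\sum_{v\in V}r_vx_{uv}\le z_u&\qquad&\forall u\in U\\
&(x_{uv})_{u\in U}\in P_v&&\forall v\in V
\end{alignat*}
The usual benchmark takes $z_u=b_u$. No algorithm beats $\gamma_b$ against it. Indeed, for one item and
one type with $r_v=b$ and $w_e=p_e=1$, the LP value is $b$, while
$\OPT=\E[\min(\Poi(b),b)]=\gamma_bb$.

\xhdr{Overview of the Framework.}
We use the benchmark $\E[\LP(Z)]$, where the $Z_u\sim\mathrm{Gamma}(b_u)$ are independent. If this
benchmark is large, then the market is flexible: it can be run profitably while the sale rates of the
items are spread around $b$ with standard deviation $\sqrt b$. An online algorithm may decide which item
gets which rate, as long as the rates have the right joint law. We give the highest rates to the items
that have sold the least.

The constant can be read off from a heuristic calculation. Suppose that the sales of an item up to time
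$t$ are roughly normal, with mean $bt$ and standard deviation $\sigma\sqrt b$. Fresh randomness increases
$\sigma$ at rate $1/(2\sigma)$. Our assignment of rates decreases it at rate $1$. This is
equation~\eqref{eq:sigma}, and it leaves $\sigma_*\sqrt{b/2\pi}$ units unsold in expectation.

\xhdr{Our Contributions.}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $b\ge2$,
\[
1-\frac{c_*}{\sqrt b}-O\Bigl(\frac{\log b}{b}\Bigr)\;\le\;\CR(b)\;\le\;
1-\frac{c_*}{\sqrt b}+O\Bigl(\frac{\log^{1/4}b}{b^{3/4}}\Bigr).
\]
The second inequality holds already for unit weights and integral arrival rates.
\end{theorem}

Section~\ref{sec:off} proves $\OPT\le\E[\LP(Z)]$. When all $p_e$ equal one, this follows
from~\cite{DFM} by splitting items into copies. That identity uses the structure of maximum matchings,
whereas our offline problem is a Markov decision process. We give a different argument, which builds a
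potential function for this process from the law of the dual prices.

Section~\ref{sec:frame} gives the algorithm and proves the first inequality of
Theorem~\ref{thm:main}. It also shows that the algorithm beats $\gamma_b$ for every $b\ge2$. For $b=1$
the algorithm only recovers the known ratio $1-1/e$. Section~\ref{sec:lb} proves the second inequality.
It also shows that a loss of $0.157/\sqrt b$ is unavoidable for large $b$ even without weights or
probing. Thus the loss of our algorithm is asymptotically within $21\%$ of optimal for ordinary
$b$-matching as well.

\section{Offline Benchmark}\label{sec:off}

\begin{theorem}\label{thm:bench}
Let $Z_u\sim\mathrm{Gamma}(b_u)$, $u\in U$, be independent. Then $\OPT\le\E[\LP(Z)]$.
\end{theorem}

The \emph{state} of a buyer who has not yet bought is a pair $a=(v,T)$, where $v$ is the type and $T$
is the set of edges already probed, $|T|\le t_v$. Let $\mathcal A$ be the finite set of states. Define
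$P_a$ like $P_v$, using lists of at most $t_v-|T|$ edges outside $T$. For prices $y\in\R^U$, let
\[
g^0_a(y)=\max_{x\in P_a}\sum_u(w_{uv}-y_u)x_u .
\]
By LP duality,
\begin{equation}\label{eq:dual}
\LP(z)=\min_{y\ge0}\Bigl\{\langle z,y\rangle+\sum_vr_v\,g^0_{(v,\emptyset)}(y)\Bigr\}.
\end{equation}

\xhdr{Smoothing.}
Fix $\epsilon\in(0,1)$ and put $M=1+\max_ew_e$. Let $g_a(y)=\E[g_a^0(y+\epsilon\xi)]$, where $\xi$ has
mean zero and a $C^\infty$ density supported in $[-1,1]^U$. These functions have the following
properties.
\begin{enumerate}
\item[(P1)] $g_a$ is smooth and convex, and $0\le g_a\le g_a^0+\epsilon$.
\item[(P2)] The vector $x_a(y):=-\nabla g_a(y)$ is non-negative and its coordinates sum to at most one.
Its coordinate $u$ vanishes when $y_u\ge M$.
\item[(P3)] Suppose that $e=(u,v)$ can be probed in state $a$, and that a failure leads to state $a'$.
Then $g_a(y)\ge p_e(w_e-y_u)+(1-p_e)g_{a'}(y)$ for all $y$.
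\end{enumerate}
The first two hold because $g_a^0$ is a maximum of affine functions with gradients in $-P_a$, and $P_a$
is downward closed. The third holds for $g^0$, since we may put $e$ in front of the best list for $a'$.
It survives averaging because $\E[\xi]=0$.

For $\lambda\in\R_{\ge0}^{\mathcal A}$ and $z\in\R_{\ge0}^U$, define
\[
L_\lambda(y)=\sum_u\epsilon e^{-y_u/\epsilon}+\sum_a\lambda_ag_a(y),\qquad
\Lambda(\lambda,z)=\inf_{y\in\R^U}\bigl\{L_\lambda(y)+\langle z,y\rangle\bigr\}.
\]
Let $K$ be the support of $z$. For $u\notin K$, the infimum sends $y_u$ to $+\infty$. We therefore drop
these exponential terms, fix $y_u=M$ inside each $g_a$, and regard $L_\lambda$ as a function on $\R^K$.
Its Hessian is positive definite, and $L_\lambda(y)+\langle z,y\rangle$ is coercive. So there is a
unique minimizer $y(\lambda,z)\in\R^K$. It is the solution of
\begin{equation}\label{eq:clear}
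d_u(y):=e^{-y_u/\epsilon}+\sum_a\lambda_ax_{a,u}(y)=z_u\qquad\forall u\in K .
\end{equation}
Hence $d=-\nabla L_\lambda$ is a diffeomorphism from $\R^K$ onto $(0,\infty)^K$. By~\eqref{eq:clear} and
(P2) we have $e^{-y_u/\epsilon}\le z_u$, with equality if $y_u\ge M$. Thus
\begin{equation}\label{eq:bound}
|y_u(\lambda,z)|\le M+|\ln z_u|\qquad\text{for all }\lambda .
\end{equation}

For $k\in\mathbb Z_{\ge0}^U$, let $Z^k$ have independent $\mathrm{Gamma}(k_u)$ coordinates. For
$n\in\mathbb Z_{\ge0}^{\mathcal A}$, write $\lambda^n/n!=\prod_a\lambda_a^{n_a}/n_a!$, and let
$|\lambda|=\sum_a\lambda_a$. The key step is that the random prices $y(\lambda,Z^k)$ can be generated
from a Poisson sample of buyers, without knowing $\lambda$.

\begin{lemma}\label{lem:mix}
There are probability measures $\mu_{n,k}$, not depending on $\lambda$, such that for every
$\lambda\ge0$ the law of $y(\lambda,Z^k)$ is $\sum_ne^{-|\lambda|}\frac{\lambda^n}{n!}\,\mu_{n,k}$.
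\end{lemma}

\begin{proof}
Let $K$ be the support of $k$. The claim is trivial if $K$ is empty. Otherwise, by the change of
variables $z=d(y)$, the prices have the density
\[
f_\lambda(y)=\det\bigl(\nabla^2L_\lambda(y)\bigr)\cdot\prod_{u\in K}\frac{d_u(y)^{k_u-1}}{(k_u-1)!}
\cdot\exp\Bigl(-\sum_{u\in K}d_u(y)\Bigr).
\]
Fix $y$. We claim that $e^{|\lambda|}f_\lambda(y)$ is a power series in $\lambda$ with non-negative
coefficients.

The Hessian has the form $B_0+\sum_a\lambda_aB_a$, with all matrices positive semidefinite by (P1).
Write each of them as a sum of matrices $\zeta\zeta^{\top}$. The Cauchy--Binet formula then shows that
the determinant is a polynomial in $\lambda$ with non-negative coefficients. (This is the classical
non-negativity of mixed discriminants; see~\cite{Bapat}.) The second factor is such a polynomial
by~\eqref{eq:clear}. The third factor, multiplied by $e^{|\lambda|}$, equals
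\[
\exp\Bigl(-\sum_{u\in K}e^{-y_u/\epsilon}\Bigr)\,
\prod_a\exp\Bigl(\lambda_a\Bigl(1-\sum_{u\in K}x_{a,u}(y)\Bigr)\Bigr),
\]
which has non-negative coefficients by (P2). This proves the claim.

So $e^{|\lambda|}f_\lambda(y)=\sum_n\frac{\lambda^n}{n!}\mu_{n,k}(y)$ for continuous functions
$\mu_{n,k}\ge0$. Integrating over $y$ gives $e^{|\lambda|}=\sum_n\frac{\lambda^n}{n!}\int\mu_{n,k}$ for
all $\lambda\ge0$. Comparing coefficients, each $\mu_{n,k}$ integrates to one.
\end{proof}

Let $\Theta_k(\lambda)=\E[\Lambda(\lambda,Z^k)]$. We now write this function as the Poisson average of
a potential. Below, $\one_a$ and $\one_u$ are unit vectors.

\begin{lemma}\label{lem:pot}
There are numbers $\Psi(n,k)$ with
$\Theta_k(\lambda)=\sum_ne^{-|\lambda|}\frac{\lambda^n}{n!}\Psi(n,k)$ for all $\lambda\ge0$, such that
\begin{align}
\Psi(n+\one_a,k)-\Psi(n,k)&=\int g_a\,d\mu_{n,k},\label{eq:buyer}\\
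\Psi(n,k)-\Psi(n,k-\one_u)&=\int y_u\,d\mu_{n,k}\qquad\text{if }k_u\ge1.\label{eq:item}
\end{align}
\end{lemma}

\begin{proof}
By the envelope theorem, $\partial\Lambda/\partial\lambda_a=g_a(y(\lambda,z))$, and
$\partial\Lambda/\partial z_u=y_u(\lambda,z)$ when $z_u>0$. Since $g_a$ is Lipschitz, \eqref{eq:bound}
bounds both derivatives at $z=Z^k$ by an integrable variable that does not depend on $\lambda$. So we
may differentiate under the expectation, and Lemma~\ref{lem:mix} gives
\begin{equation}\label{eq:series}
e^{|\lambda|}\,\partial_a\Theta_k(\lambda)=\sum_n\frac{\lambda^n}{n!}\int g_a\,d\mu_{n,k}.
\end{equation}
This series has non-negative coefficients and converges for all $\lambda\ge0$. Hence each
$\partial_a\Theta_k$ extends to an entire function, and so does
$\Theta_k(\lambda)=\Theta_k(0)+\int_0^1\sum_a\lambda_a\,\partial_a\Theta_k(s\lambda)\,ds$. Define $\Psi$
by the expansion $e^{|\lambda|}\Theta_k(\lambda)=\sum_n\frac{\lambda^n}{n!}\Psi(n,k)$. The coefficient
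of $\lambda^n/n!$ on the left of~\eqref{eq:series} is then $\Psi(n+\one_a,k)-\Psi(n,k)$, which
proves~\eqref{eq:buyer}.

Next, fix $\lambda$ and all coordinates of $z$ except $z_u$, and call the resulting function
$\ell(z_u)=\Lambda(\lambda,z)$. It is continuous at $0$. Indeed, when $-\epsilon\ln z_u\ge M$, the choice
$y_u=-\epsilon\ln z_u$ minimizes both $\epsilon e^{-y_u/\epsilon}+z_uy_u$ and every $g_a$, so
$\ell(z_u)=\ell(0)+\epsilon z_u(1-\ln z_u)$. If $X$ is exponential with mean one and $s\ge0$, integration
by parts now gives $\E[\ell(s+X)]-\ell(s)=\E[\ell'(s+X)]$. Average this over
$s\sim\mathrm{Gamma}(k_u-1)$ and over the other coordinates of $Z^k$. We get
\[
\Theta_k(\lambda)-\Theta_{k-\one_u}(\lambda)=\E[y_u(\lambda,Z^k)]
=\sum_ne^{-|\lambda|}\frac{\lambda^n}{n!}\int y_u\,d\mu_{n,k}.
\]
The series converges absolutely by~\eqref{eq:bound}. Comparing coefficients proves~\eqref{eq:item}.
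\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bench}]
Let $\mathbf b=(b_u)_{u\in U}$. For $k\le\mathbf b$, let $\OPT(n,k)$ be the optimal offline reward when
there are $n_a$ buyers in state $a$ and $k_u$ units of item $u$. By~\eqref{eq:buyer} and (P1),
\[
\Psi(n,k)\ge\Psi(0,k)=\Theta_k(0)=\epsilon\sum_{u:\,k_u\ge1}\E\bigl[Z^k_u(1-\ln Z^k_u)\bigr]\ge-C\epsilon,
\]
where $C$ depends only on $\mathbf b$. We show that $\OPT(n,k)\le\Psi(n,k)+C\epsilon$, by induction on
the total remaining patience of the buyers.

If the optimal policy stops, the claim is the bound above. Otherwise it probes an edge $e=(u,v)$, with
$k_u\ge1$, for a buyer in some state $a$. Let $a'$ be the state after a failure, and let $n'=n-\one_a$.
By induction, \eqref{eq:buyer}, \eqref{eq:item} and (P3),
\begin{align*}
\OPT(n,k)-C\epsilon
&\le p_e\bigl(w_e+\Psi(n',k-\one_u)\bigr)+(1-p_e)\Psi(n'+\one_{a'},k)\\
&=\Psi(n',k)+\int\bigl(p_e(w_e-y_u)+(1-p_e)g_{a'}(y)\bigr)\,d\mu_{n',k}(y)\\
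&\le\Psi(n',k)+\int g_a\,d\mu_{n',k}\;=\;\Psi(n,k).
\end{align*}
Here we used that $\mu_{n',k}$ is a probability measure.

Now take $\lambda_{(v,\emptyset)}=r_v$, and $\lambda_a=0$ for all other states. Averaging over the
arrivals gives $\OPT\le\Theta_{\mathbf b}(\lambda)+C\epsilon$. Evaluating $L_\lambda$ at a minimizer
of~\eqref{eq:dual} shows that $\Lambda(\lambda,z)\le\LP(z)+\epsilon(|U|+|\lambda|)$. The theorem follows
as $\epsilon\to0$.
\end{proof}

\section{An Attenuation Framework for Online $b$-Matching with Timeouts}\label{sec:frame}

The algorithm keeps a counter $C_u(t)\in\{0,\dots,b_u\}$ of the units of $u$ that have been sold or
discarded. We call $u$ \emph{safe} while $C_u<b_u$. Each counter will be a birth process, with rates that
depend only on the capacity, the time and the counter itself. We first define these rates.

\xhdr{The schedule.}
Fix a capacity $b$. Let $q$ and $H$ be the functions $q_X$ and $H_X$ of $X\sim\mathrm{Gamma}(b)$. For a
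probability vector $(\pi_0,\dots,\pi_b)$, put
\[
\alpha_k=\sum_{j<k}\pi_j,\qquad S=\alpha_b,\qquad
J_k=S\,H\Bigl(\frac{\alpha_{k+1}}S\Bigr)-S\,H\Bigl(\frac{\alpha_k}S\Bigr)\quad(0\le k<b).
\]
Set $J_{-1}=J_b=0$, and set all $J_k=0$ if $S=0$. Let $\pi(t)$, $t\in[0,1]$, be a solution of
\begin{equation}\label{eq:ode}
\pi_k'=J_{k-1}-J_k\quad(0\le k\le b),\qquad\pi_0(0)=1 .
\end{equation}
The $J_k$ are continuous and non-negative on the simplex, and $J_k=0$ when $\pi_k=0$. So a solution that
stays in the simplex exists, by the Peano--Nagumo theorem, and we fix one. Define
\[
h_k(t)=\frac{J_k(t)}{\pi_k(t)}\quad(\text{zero if }\pi_k(t)=0),\qquad\qquad
\rho_b=\int_0^1S(t)\,dt .
\]
For $k<b$ and $\pi_k>0$, the rate $h_k$ is the average of $q$ over the interval
$(\alpha_k/S,\alpha_{k+1}/S)$. Thus lower counters get higher quantiles.

The rates are bounded. Since $\E[e^{X/2}]=2^b$, Jensen's inequality gives
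$H(\alpha)\le2\alpha\ln(2^b/\alpha)$. So, while $\pi_0>0$, the derivative of $\ln(1/\pi_0)$ is
$h_0\le2b+2\ln(1/\pi_0)$. By Gr\"onwall's inequality, $\pi_0$ stays bounded away from zero on $[0,1]$.
Hence $S>0$, and $h_k\le h_0$ is bounded.

Equation~\eqref{eq:ode} now reads $\pi_k'=h_{k-1}\pi_{k-1}-h_k\pi_k$. For given bounded rates this
linear system has a unique solution. Therefore the birth process that starts at $0$ and has rates
$h_k(t)$ has law $\pi(t)$ at time $t$.

\subsection{Attenuation}

Write $h^u_k$ and $S^u$ for the schedule of capacity $b_u$. Note that $h^u_{b_u}=0$.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Algorithm 1:} $\QA$.\quad All counters start at zero. At each time $t$:
\begin{enumerate}
\item Put $z_u=h^u_{C_u}(t)$, and let $x$ be the lexicographically first optimal solution of $\LP(z)$.
\item If a buyer of type $v$ arrives, use a random list with sale probabilities $(x_{uv})_u$, in which
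all edges to unsafe items are pretend. If $u$ is sold, increase $C_u$ by one.
\item For each $u$, at rate $z_u-\sum_vr_vx_{uv}$, discard one unit of $u$ and increase $C_u$ by one.
\end{enumerate}
\end{minipage}}
\end{center}

Step~2 is possible because $x_{uv}=0$ for unsafe $u$. Step~3 can be run by thinning a Poisson clock of
constant rate, so the LP is solved only at arrivals and clock ticks. Each solve takes polynomial time by
the ellipsoid method, since the best list at given prices can be found by dynamic
programming~\cite{BGMS}. The schedule does not depend on the graph.

\begin{theorem}\label{thm:alg}
$\QA$ has competitive ratio at least $\min_u\rho_{b_u}$.
\end{theorem}

\begin{proof}
A buyer buys at most one item, so the counters jump one at a time. By Steps~2 and~3, $C_u$ jumps at rate
exactly $h^u_{C_u}(t)$, whatever the other counters are. Hence the counters are independent birth
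processes, with the laws given by their schedules.

Fix $t$, and let $C$ be the vector of counters at that time. Given $C$, draw $Z_u$ independently for
each $u$, using the schedule of $u$ as follows. If $C_u=k<b_u$, let $Z_u=q(s)$ with $s$ uniform in
$(\alpha_k/S,\alpha_{k+1}/S)$. If $C_u=b_u$, let $Z_u=q(s)$ with $s$ uniform in $(0,1)$. Conditioned on
$u$ being safe, $s$ is uniform in $(0,1)$, and the same holds conditioned on $u$ being unsafe. The
pairs $(C_u,Z_u)$ are independent across $u$. It follows that:
\begin{enumerate}
\item[(i)] $Z$ has independent $\mathrm{Gamma}(b_u)$ coordinates;
\item[(ii)] the event that $u$ is safe has probability $S^u(t)$ and is independent of the vector $Z$;
\item[(iii)] if $u$ is safe, then $\E[Z_u\mid C]=h^u_{C_u}(t)$.
\end{enumerate}
Let $x^*(Z)$ be the lexicographically first optimal solution of $\LP(Z)$, and put
\[
\bar x_{uv}=\one\{u\text{ is safe}\}\cdot\E[x^*_{uv}(Z)\mid C].
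\]
Each $P_v$ is convex and downward closed, so by (iii) the point $\bar x$ is feasible for the LP in
Step~1. By (ii), the expected reward rate at time $t$ is therefore at least
\[
\sum_{u,v}r_vw_{uv}\,\E[\bar x_{uv}]=\sum_{u,v}S^u(t)\,r_vw_{uv}\,\E[x^*_{uv}(Z)].
\]
By (i), the last expectation does not depend on $t$. Integrating over $t$ gives
$\ALG\ge\min_u\rho_{b_u}\cdot\E[\LP(Z)]$, and Theorem~\ref{thm:bench} completes the proof.
\end{proof}

\xhdr{Evaluating the ratio.}
Fix $b$, and let $D_k(t)=\E[(k-C(t))^+]$ for a single counter $C$ and $0\le k\le b$. Then $D_0\equiv0$,
$D_k(0)=k$ and $D_k-D_{k-1}=\alpha_k$. Moreover,
\begin{equation}\label{eq:D}
-D_k'=\sum_{j<k}J_j=S\,H(\alpha_k/S).
\end{equation}
For $k=b$ this says $-D_b'=bS$. Hence
\begin{equation}\label{eq:rho}
\rho_b=1-D_b(1)/b .
\end{equation}

\begin{corollary}\label{cor:strict}
For every $b\ge2$ we have $\rho_b>\gamma_b$.
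\end{corollary}

\begin{proof}
The functions $Q_k(t)=\E[(k-\Poi(bt))^+]$ satisfy $-Q_k'=b(Q_k-Q_{k-1})$. By~\eqref{eq:D}, the
differences $\Delta_k=Q_k-D_k$ satisfy $\Delta_0\equiv0$, $\Delta_k(0)=0$ and
\[
\Delta_k'+b\Delta_k=b\Delta_{k-1}+\bigl(S\,H(\alpha_k/S)-b\alpha_k\bigr).
\]
The function $H$ is strictly concave, with $H(0)=0$ and $H(1)=b$. So the last term is non-negative, and
it is positive when $0<\alpha_k<S$. This holds for $k=1$ and all small $t>0$, because $\pi_0>0$,
$\pi_1'(0)=b$ and $b\ge2$. By induction on $k$, we get $\Delta_k(t)>0$ for all $k\ge1$ and $t>0$. Finally,
$1-Q_b(1)/b=\gamma_b$.
\end{proof}

The next lemma makes the heuristic of the overview rigorous, by the standard comparison argument for
monotone difference schemes (see~\cite{CL}). Part (a) serves the algorithm, and part (b) serves the
hardness results.

\begin{lemma}\label{lem:comp}
Let $b\ge2$. Let $D_0\equiv0$, and let $D_1,\dots,D_b$ be any Lipschitz functions on $[0,1]$ with
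$D_k(0)=k$ and $\alpha_k:=D_k-D_{k-1}\in[0,1]$. Let $H$ be any non-decreasing function on $[0,1]$, let
$\kappa\ge0$, and let $\eta(t)\ge0$ be integrable.
\begin{enumerate}
\item[(a)] If $H\ge G-\kappa$, and $-D_k'\ge H(\alpha_k)-\eta$ almost everywhere for all $k\ge1$, then
\[D_b(1)\le c_*\sqrt b+\kappa+\textstyle\int_0^1\eta+O(\log b).\]
\item[(b)] If $H\le G+\kappa$, and $-D_k'\le H(\alpha_k)$ almost everywhere for all $k\ge1$, then
\[D_b(1)\ge c_*\sqrt b-\kappa-O(\log b).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s(t)=\sqrt b\,\sigma(t+1/b)$, so that $s'=b/(2s)-\sqrt b$. Since $(\sigma^2)'=1-2\sigma$ lies
between $1-2\sigma(2)>0$ and $1$ on $[0,2]$, we have
\begin{equation}\label{eq:s}
\Omega(bt+1)\le s(t)^2\le bt+1 .
\end{equation}
With $X$ standard normal and $y=(x-bt)/s$, define
\[
F(t,x)=\E[(x-bt+sX)^+]=s\bigl(y\Phi(y)+\varphi(y)\bigr),\qquad F_k(t)=F(t,k).
\]
Then $\partial_tF=s'\varphi(y)-b\Phi(y)$, $\partial_xF=\Phi(y)$, $\partial_x^2F=\varphi(y)/s$ and
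$|\partial_x^3F|\le1/s^2$. Put $\hat\alpha_k=F_k-F_{k-1}$, and let $y$ correspond to $x=k$. Taylor's
theorem gives
\[
\Bigl|\hat\alpha_k-\Phi(y)+\frac{\varphi(y)}{2s}\Bigr|\le\frac1{s^2}.
\]
By the mean value theorem, $\hat\alpha_k=\Phi(y')$ with $|y'-y|\le1/s$. So
$|I(\hat\alpha_k)-\varphi(y)|\le1/s$. Substituting the value of $s'$, the main terms cancel, and
\begin{equation}\label{eq:err}
|F_k'+G(\hat\alpha_k)|\le\frac b{s^2}+\frac{\sqrt b}s=:\theta(t).
\end{equation}
By~\eqref{eq:s}, $\int_0^1\theta=O(\log b)$.

The differences $\Delta_k=D_k-F_k$ are at most $1$ in absolute value when $t=0$ or $k=0$. For $t=0$ this
follows from $s(0)\le1$. For $k=0$ it follows from
\[
F_0(t)=\tfrac12\bigl(\E|sX-bt|-bt\bigr)\le\tfrac12\Bigl(\sqrt{s^2+(bt)^2}-bt\Bigr)\le\tfrac12 .
\]

For (a), let $B(t)=1+\int_0^t(\kappa+\eta+\theta)$. We show that $\Delta_k\le B$ by induction on $k$.
Suppose that $\Delta_{k-1}\le B$ on $[0,1]$. At any time with $\Delta_k>B$ we have
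$\Delta_k>\Delta_{k-1}$, that is, $\alpha_k>\hat\alpha_k$. So at almost all such times,
\[
\Delta_k'\le-H(\alpha_k)+\eta+G(\hat\alpha_k)+\theta
\le-H(\hat\alpha_k)+G(\hat\alpha_k)+\eta+\theta\le B'.
\]
Since $\Delta_k(0)\le B(0)$, the function $\Delta_k-B$ never becomes positive.

For (b), take $\eta=0$ and apply the same induction to $-\Delta_k$. When $-\Delta_k>B\ge-\Delta_{k-1}$ we
have $\alpha_k<\hat\alpha_k$, and so $-\Delta_k'\le H(\hat\alpha_k)-G(\hat\alpha_k)+\theta\le B'$.

Both parts follow, since $F_b(1)=s(1)/\sqrt{2\pi}=c_*\sqrt b+O(1)$.
\end{proof}

\begin{corollary}\label{cor:asym}
For $b\ge2$ we have $\rho_b\ge1-c_*/\sqrt b-O((\log b)/b)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:clt}, the function $H$ of the schedule satisfies $H\ge G-O(1)$. We bound the right side
of~\eqref{eq:D} in two ways. Since $H$ is non-decreasing and at most $b$,
\[
S\,H(\alpha_k/S)\ge S\,H(\alpha_k)\ge H(\alpha_k)-b(1-S).
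\]
Since $H$ is concave and $\mathrm{Gamma}(b)$ has standard deviation $\sqrt b$,
\[
S\,H(\alpha_k/S)\ge b\alpha_k\ge H(\alpha_k)-\sqrt b .
\]
So Lemma~\ref{lem:comp}(a) applies with $\eta=\min\{b(1-S),\sqrt b\}$.

It remains to bound $1-S$. Conditioned on $C<b$, the rate $h_C$ is a non-increasing function of $C$ with
mean $b$. So for any fixed $\omega\ge1$, Chebyshev's association inequality gives
\[
\frac d{dt}\E[\omega^{C}]=(\omega-1)\,\E\bigl[h_C\,\omega^C\,\one\{C<b\}\bigr]\le(\omega-1)\,b\,\E[\omega^C].
\]
Thus $1-S(t)\le\omega^{-b}e^{(\omega-1)bt}$. Taking $\omega=1/t$, we get
\[
1-S(t)\le e^{b(1-t+\ln t)}\le e^{-b(1-t)^2/2}.
\]
Hence $\eta(t)\le1$ for $t\le1-\sqrt{2(\ln b)/b}$, and $\int_0^1\eta\le1+\sqrt{2\ln b}$. Now
use~\eqref{eq:rho}.
\end{proof}

Theorem~\ref{thm:alg} and Corollary~\ref{cor:asym} prove the first inequality of
Theorem~\ref{thm:main}. Since $\gamma_b$ is strictly increasing, Corollary~\ref{cor:strict} also gives
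$\CR(b)\ge\min\{\rho_b,\gamma_{b+1}\}>\gamma_b$ for all $b\ge2$.

\subsection{Extension to General Probing Constraints}

The proofs above use very little about timeouts. Suppose that each type has an arbitrary downward-closed
family of sets of items that it can be shown, as in~\cite{BMR}. Suppose also that each probe comes with
a choice from a finite menu of pairs $(w,p)$, such as a posted price and its acceptance probability.

\begin{theorem}
Theorems~\ref{thm:bench} and~\ref{thm:alg} hold in this model. Hence so does Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Let a list record a menu choice for each edge, and index the coordinates of $P_v$ by an item together
with a menu choice. The LP constraint of $u$ sums over these choices. In state $(v,T)$, allow the lists
whose union with $T$ belongs to the family. The polytopes remain downward closed, with coordinate sums
at most one. So (P1)--(P3) and~\eqref{eq:dual} hold, and both proofs apply unchanged. The hard instances
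of Section~\ref{sec:lb} are special cases of the model.
\end{proof}

\section{Lower Bound for All Online Algorithms}\label{sec:lb}

In this section all weights are $1$, there are $m$ items, and every capacity equals $b$. We may assume
that $b$ is large. The first lemma turns a limit on steering into a limit on the online reward.

\begin{lemma}\label{lem:online}
Let $H\le G+\kappa$ be concave and non-decreasing. Suppose that for every $A\subseteq U$,
\begin{equation}\label{eq:steer}
\sum_vr_v\max_{x\in P_v}\sum_{u\in A}x_u\;\le\;m\,H(|A|/m).
\end{equation}
Then every online algorithm has $\ALG\le m\bigl(b-c_*\sqrt b+\kappa+O(\log b)\bigr)$.
\end{lemma}

\begin{proof}
Let $C_u(t)$ count the sales of $u$ up to time $t$. Put
\[
D_k(t)=\frac1m\sum_u\E[(k-C_u(t))^+],\qquad A_k(t)=\{u:C_u(t)<k\}.
\]
Then $D_k-D_{k-1}=\E|A_k|/m$. The sum $\sum_u(k-C_u)^+$ drops by one exactly when an item of $A_k$ is
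sold. Given the history, the treatment of an arriving buyer is a random list. So by~\eqref{eq:steer}
such sales occur at rate at most $mH(|A_k|/m)$. Hence $D_k$ is Lipschitz, and Jensen's inequality gives
$-D_k'\le H(D_k-D_{k-1})$ almost everywhere. Since $\ALG=m(b-D_b(1))$, the claim follows from
Lemma~\ref{lem:comp}(b).
\end{proof}

\xhdr{A tight instance.}
Most buyers in our instance want one specific item. They create almost all of the randomness, and the
offline optimum sees them in advance. The remaining buyers will look at any item. Their timeouts allow
just enough steering to fill the gaps left by the first group, provided that the steering starts at
time zero.

\begin{theorem}\label{thm:hard}
There is an instance with unit weights, integral rates and capacities $b$ on which every online
algorithm has $\ALG/\OPT\le1-c_*/\sqrt b+O(b^{-3/4}\log^{1/4}b)$.
\end{theorem}

\begin{proof}
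Let $m=b^2$, $p=b^{-3}$ and $\beta=b-\lceil\sqrt{2b\ln b}\,\rceil$. Let $N\sim\Poi(\beta)$ and
$R=(b-N)^+$. There are two kinds of types.
\begin{itemize}
\item Each item has a \emph{dedicated} type of rate $\beta$ and timeout $1$. Its only edge goes to that
item and has probability $1$.
\item For $\ell=1,\dots,b$ there is a \emph{browsing} type of rate $1/p$ and timeout
$t_\ell=\lfloor m\Pr[R\ge\ell]\rfloor$. It has an edge of probability $p$ to every item. We omit the
type if $t_\ell=0$.
\end{itemize}

We first record that $\E[(N-b)^+]\le1$. Let $\delta=1-\beta/b\ge\sqrt{2(\ln b)/b}$ and
$\omega=\ln(b/\beta)\ge\delta$. Since $x^+\le e^{\omega x}/\omega$,
\[
\E[(N-b)^+]\le\frac{e^{b(\delta+\ln(1-\delta))}}{\omega}\le\frac{e^{-b\delta^2/2}}\delta
\le\frac1{b\delta}\le1 .
\]
In particular, $\E[R]\le b-\beta+1=O(\sqrt{b\log b})$.

\emph{Online.} Let $|A|=\alpha m$. A browsing buyer of type $\ell$ buys from $A$ with probability at
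most $p\min(|A|,t_\ell)$. So the left side of~\eqref{eq:steer} is at most
\[
m\Bigl(\beta\alpha+\sum_{\ell=1}^b\min\bigl(\alpha,\Pr[R\ge\ell]\bigr)\Bigr)=m\,H_{\beta+R}(\alpha).
\]
We have $\beta+R=b+(\beta-N)+(N-b)^+$. By~\eqref{eq:clt},
\[
W_1\bigl(\beta+R,\Nor(b,b)\bigr)\le O(1)+(\sqrt b-\sqrt\beta)=O(\sqrt{\log b}).
\]
Lemma~\ref{lem:online} now gives $\ALG\le m(b-c_*\sqrt b+O(\log b))$.

\emph{Offline.} Serve the dedicated buyers first. The remaining stocks $R_u$ are independent copies of
$R$. Let $m_\ell$ be the number of items with $R_u\ge\ell$. Choose $\min(m_\ell,t_\ell)$ of these items,
and use them as a fixed list for all browsing buyers of type $\ell$. Probes of sold-out items are
pretend. Let $c_u\le R_u$ be the number of lists that contain $u$. Since $m_\ell$ is binomial,
\[
\E\Bigl[\sum_u(R_u-c_u)\Bigr]=\sum_{\ell=1}^b\E[(m_\ell-t_\ell)^+]\le b\Bigl(\frac{\sqrt m}2+1\Bigr)\le m .
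\]
Condition on the dedicated buyers. Let $X_u$ count the browsing buyers whose first success, real or
pretend, is at $u$. It is Poisson, with mean between $(1-mp)c_u\ge c_u-1$ and $c_u$. The unsold stock of
$u$ is $(R_u-X_u)^+$, whose conditional expectation is at most $(R_u-c_u)+1+\sqrt{R_u}$. Therefore
\[
\OPT\ge m\Bigl(b-2-\sqrt{\E[R]}\Bigr)=m\bigl(b-O(b^{1/4}\log^{1/4}b)\bigr).
\]
Dividing the two bounds proves the theorem.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\xhdr{Matching without probing.}
Buyers with two acceptable items give almost the same bound.

\begin{theorem}\label{thm:plain}
For all large $b$ there is an instance with capacities $b$ and with $w_e=p_e=t_v=1$ throughout, on which
every online algorithm has $\ALG/\OPT\le1-0.157/\sqrt b$.
\end{theorem}

\begin{proof}
Let $\nu=4/\sqrt{2\pi}$. We first show that
\begin{equation}\label{eq:para}
0\le I(\alpha)-\nu\alpha(1-\alpha)\le0.032\qquad\text{for all }\alpha\in[0,1].
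\end{equation}
By symmetry, it suffices to study $f(y)=\varphi(y)-\nu\Phi(y)(1-\Phi(y))$ for $y\ge0$. We have
$f(0)=f(\infty)=0$ and $f'=\varphi\chi$, where $\chi(y)=\nu(2\Phi(y)-1)-y$. The function $\chi$ is
concave, with $\chi(0)=0$ and $\chi'(0)=4/\pi-1>0$. So $f$ increases up to the positive root of $\chi$
and then decreases, which shows $f\ge0$. Direct evaluation gives $0<\chi(1.25)<0.009$, $\chi'(1.25)<0$,
$\chi(1.3)<0$, $\varphi(1.25)<0.19$ and $f(1.25)<0.0319$. Hence
$\max f<0.0319+0.05\cdot0.19\cdot0.009<0.032$.

Give each item a dedicated type of rate $\beta=b-\nu\sqrt b$. For each of the $m^2$ ordered pairs
$(u,u')$, add a type of rate $\nu\sqrt b/m$ with neighborhood $\{u,u'\}$. If $|A|=\alpha m$, the pair
types adjacent to $A$ have total rate $r(A)=m\nu\sqrt b\,(2\alpha-\alpha^2)$. So~\eqref{eq:steer} holds
with
\[
H(\alpha)=\beta\alpha+\nu\sqrt b\,(2\alpha-\alpha^2)=b\alpha+\nu\sqrt b\,\alpha(1-\alpha)\le G(\alpha).
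\]
By Lemma~\ref{lem:online}, $\ALG\le m(b-c_*\sqrt b+O(\log b))$.

Offline, let $N_u$ be the number of dedicated buyers of $u$. Serve them first, and let $R_u=(b-N_u)^+$.
Take a maximum fractional flow from the pair types, with supplies equal to their rates, to the items,
with capacities $R_u$. Let $c_u$ be the flow into $u$. By the max-flow min-cut theorem,
\[
\sum_u(R_u-c_u)=\max_{A\subseteq U}\Bigl(\sum_{u\in A}R_u-r(A)\Bigr).
\]
We may assume that $R_u>0$ on the maximizing set $A$. Let $\Delta$ be the $W_1$ distance between
$\Nor(0,b)$ and the empirical law of the numbers $\beta-N_u$. With $|A|=\alpha m$, the maximum equals
\[
\sum_{u\in A}(\beta-N_u)-m\nu\sqrt b\,\alpha(1-\alpha)
\le m\sqrt b\,\bigl(I(\alpha)-\nu\alpha(1-\alpha)\bigr)+m\Delta\le m\bigl(0.032\sqrt b+\Delta\bigr).
\]
As $m\to\infty$, the expected $W_1$ distance between the empirical law and the true law tends to zero.
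Since $\sqrt b-\sqrt\beta\le\nu$, \eqref{eq:clt} shows that $\E[\Delta]=O(1)$ for $m$ large enough.

Now route each pair buyer independently according to the flow. Item $u$ receives $\Poi(c_u)$ of them.
This leaves at most $\sqrt{c_u}$ further units unsold in expectation, and $\sum_uc_u\le m\nu\sqrt b$.
Hence $\OPT\ge m(b-0.032\sqrt b-O(b^{1/4}))$. The theorem follows from $c_*-0.032>0.157$.
\end{proof}

\section{Conclusion and Future Directions}

We showed that the optimal competitive ratio for Online Stochastic $b$-Matching with Timeouts is
$1-(c_*+o(1))/\sqrt b$. The loss is less than half of what the standard LP suggests. The constant is the
same for unit and arbitrary weights, for integral and fractional rates, and for timeouts and general
probing constraints.

We do not determine the exact ratio for any fixed $b$. For $b$-matching without probing, our bounds on
the constant are $0.157$ and $c_*$, and it would be good to close this gap. Another direction is the
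model with two-sided timeouts of~\cite{BSSX}. There a single buyer uses up the patience of several items,
so the bound on the coordinate sum in (P2) fails and a different benchmark is needed.

\appendix
\section{A Fixed Number of Rounds}\label{app:rounds}

In~\cite{BGLMNR,BSSX} there are exactly $n=\sum_vr_v$ rounds, and each buyer has type $v$ with
probability $r_v/n$. We transfer our results to this model by a standard argument (see~\cite{DFM,FM}).

Let $\OPT_j$ be the offline value with $j$ i.i.d.\ buyers. It is non-decreasing in $j$. Also, $\OPT_j/j$
is non-increasing: we may add simulated buyers to the real ones, and by symmetry the real ones collect
their proportional share. Let $N\sim\Poi(n)$ and $\delta=\E[(N-n)^+]/n=\E[(n-N)^+]/n\le1/(2\sqrt n)$. The
Poisson optimum is then $\E[\OPT_N]\ge(1-\delta)\OPT_n$.

Given a $\rho$-competitive Poisson algorithm, draw its $N$ arrival times in advance. If $N\le n$, feed it
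the first $N$ real buyers. Otherwise, fill $N-n$ uniformly random positions with simulated buyers, and
the rest with the real ones. The expected reward from simulated buyers is at most
$\E[\one\{N>n\}(1-n/N)\OPT_N]\le\delta\,\OPT_n$. So the ratio in the $n$-round model is at least
$\rho(1-\delta)-\delta\ge\rho-1/\sqrt n$. The extra loss is $o(1/\sqrt b)$ whenever $n/b\to\infty$.

Conversely, pad a hard instance with a type that has no edges, so that the total rate is $n$. Cut
$[0,1]$ into $n$ equal intervals. As $n\to\infty$, the $n$ rounds can be coupled with the original Poisson
arrivals in these intervals so that the two inputs agree with probability tending to one. Rewards are
bounded, so Theorems~\ref{thm:hard} and~\ref{thm:plain} carry over, up to an error that vanishes as
$n\to\infty$.

\section{Summary of Notation}

\begin{center}
\begin{tabular}{|c|l|}
\hline
Notation & Meaning\\ \hline
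$\gamma_b$, $\rho_b$ & best ratio against the standard LP, and guarantee of $\QA$\\ \hline
$\sigma(t)$, $\sigma_*$, $c_*$ & solution of~\eqref{eq:sigma}, its value at $t=1$, and $\sigma_*/\sqrt{2\pi}$\\ \hline
$P_v$ & vectors of sale probabilities achievable for one buyer of type $v$\\ \hline
$\LP(z)$ & benchmark LP with capacities $z$\\ \hline
$g_a$, $\mu_{n,k}$, $\Psi$ & smoothed buyer utility, law of the prices, and offline potential\\ \hline
$H_X$, $G$ & integral of the top quantiles of $X$, and of $\Nor(b,b)$\\ \hline
$C_u$, $h_k$, $S$ & counter of $u$, its rate at level $k$, and the probability of being safe\\ \hline
$D_k$ & expected amount by which a counter falls short of $k$\\ \hline
\end{tabular}
\end{center}

\end{document}
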